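\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\title[Stability and instability in fKdV without modulation]
{Stability and instability of solitary waves\\ in the fractional generalized KdV equation:\\ a short proof without modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two theorems of Ria\~no and Roudenko on the ground state solitary waves of
$$
\partial_t u-\partial_{x_1}D^\alpha u+\tfrac1m\partial_{x_1}(u^m)=0,\qquad x\in\R^d,\quad 0<\alpha<2 .
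$$

In the $L^2$-subcritical case, orbital stability is read off from the sharp Gagliardo--Nirenberg inequality and the Brezis--Lieb lemma.

In the $L^2$-supercritical case, we show that the largest correlation of the solution with the translates of one fixed, slightly asymmetric profile is monotone in time. The reason is that the action is concave along a straight segment. The argument needs no modulation theory, no coercivity of the linearized operator, no commutator estimates and no pointwise bounds on derivatives of the ground state. It also removes the restriction $\alpha>1-\frac d2$ and bounds the time at which the solution leaves a neighborhood of the solitary wave.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns real-valued solutions of the fractional generalized KdV equation
\begin{equation}\label{fKdV}
\partial_t u-\partial_{1}D^\alpha u+\tfrac1m\partial_{1}(u^m)=0,\qquad x\in\R^d,\quad t\in\R .
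\end{equation}
Here $d\ge1$, $0<\alpha<2$, $\partial_j=\partial_{x_j}$, and $D^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$. The power $m$ is an integer with $1<m<m_*$, where $m_*=\frac{d+\alpha}{d-\alpha}$ if $\alpha<d$ and $m_*=\infty$ otherwise. For $\alpha=1$ the family contains the generalized Benjamin--Ono equations and their higher-dimensional versions.

On the energy space $X=H^{\frac\alpha2}(\R^d)$ consider
$$
M[v]=\frac12\int v^2,\qquad K[v]=\frac12\int|D^{\frac\alpha2}v|^2,\qquad P[v]=\frac1{m(m+1)}\int v^{m+1}.
$$
The mass is $M$, the energy is $E=K-P$, and \eqref{fKdV} reads $\partial_tu=\partial_1E'[u]$. The equation is $L^2$-subcritical if $m<\frac{2\alpha}d+1$ and $L^2$-supercritical if $m>\frac{2\alpha}d+1$.

By the classical energy method (see \cite{Kato,ABFS,RR}), data in $H^s$ with $s>\frac d2+1$ generate a unique maximal solution, which is continuous in $H^s$ and conserves $M$ and $E$. We call it the \emph{smooth solution}. Our argument applies to the following larger class.

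\begin{definition}\label{def:sol}
A \emph{solution} on an interval $I$ is a function $u\in C(I;L^2\cap L^{m+1})$, bounded in $X$ on compact subintervals, such that
\begin{equation}\label{weak}
\frac d{dt}(u(t),\varphi)=-(E'[u(t)],\partial_1\varphi)\qquad\text{for all }\varphi\in H^{1+\frac\alpha2}(\R^d).
\end{equation}
\end{definition}

Such a function is weakly continuous in $X$, so the right-hand side of \eqref{weak} is continuous in $t$.

The solitary waves under study are $Q_c(x_1-ct,x_2,\dots,x_d)$ with $c>0$, where $Q_c(x)=c^{\frac1{m-1}}Q(c^{\frac1\alpha}x)$ and $Q$ is the ground state of
\begin{equation}\label{GS}
D^\alpha Q+Q-\tfrac1mQ^m=0 .
\end{equation}
Write $\tau_zv=v(\cdot+z)$ and define the tube
$$
U_\omega=\Big\{v\in X:\ \inf_{z\in\R^d}\|v-\tau_zQ_c\|_X\le\omega\Big\}.
$$

\begin{definition}
The wave $Q_c$ is \emph{orbitally stable} if, for each $\omega>0$, all solutions starting close enough to $Q_c$ in $X$ remain in $U_\omega$. Otherwise it is \emph{unstable}.
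\end{definition}

Ria\~no and Roudenko \cite{RR} proved stability in the subcritical case and instability in the supercritical case. We reprove both theorems, beginning with stability.

\begin{theorem}\label{thm:stab}
Let $1<m<\frac{2\alpha}d+1$ and $c>0$. For each $\omega>0$ there is $\delta>0$ with the following property. If $I$ is an interval containing $0$, if $u\in C(I;X)$ conserves $M$ and $E$, and if $\|u(0)-Q_c\|_X<\delta$, then
$$
\sup_{t\in I}\,\inf_{z\in\R^d}\|u(t)-\tau_zQ_c\|_X<\omega .
$$
In particular, this holds for a smooth solution on its maximal interval of existence.
\end{theorem}

The proof in \cite{RR} follows \cite{Albert,LPS}. It runs through the concentration-compactness alternative and uses fractional commutator estimates to exclude dichotomy. Ours combines standard tools: the contradiction scheme of Cazenave and Lions \cite{CL}, the sharp Gagliardo--Nirenberg inequality in the spirit of Weinstein \cite{W}, and the compactness argument of Brezis and Lieb \cite{BL}. We apply them at a time when the solution is still in a small tube. A nonzero weak limit is then automatic, and nothing has to be localized.

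For instability, the initial data considered in \cite{RR} are
\begin{equation}\label{data}
u_{0,n}(x)=\lambda_nQ_c(\lambda_n^{\frac2d}x),\qquad\lambda_n=1+\tfrac1n,\quad n\ge1 .
\end{equation}
They converge to $Q_c$ in $X$. Let $W_c=E+cM$ denote the action.

\begin{theorem}\label{thm:inst}
Let $\frac{2\alpha}d+1<m<m_*$ and $c>0$. There are $\omega,C>0$ such that the following hold.
\begin{itemize}
\item[(a)] Let $\delta>0$, and let $u$ be a solution on $(0,T)$ with $u(t)\in U_\omega$ and $W_c[u(t)]\le W_c[Q_c]-\delta$ for all $t\in(0,T)$. Then $T\le C\delta^{-1/2}$.
\item[(b)] For every $n\ge1$, the solution $u_n$ with data \eqref{data} satisfies $u_n(T_n)\notin U_\omega$ for some $0<T_n\le Cn$.
\end{itemize}
In particular, $Q_c$ is unstable.
\end{theorem}

Part (b) is the instability theorem of \cite{RR}, without its hypothesis $\alpha>1-\frac d2$ and with a bound on $T_n$.

\begin{remark}\label{rem:cont}
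In (b), $u_n$ is the smooth solution. Well-posedness in $X$ is not available for all $d,\alpha,m$, so one may ask what happens if $u_n$ loses smoothness while still in the tube. The proof in \cite{RR} works with a solution defined for all $t\ge0$. We show in the Appendix that $u_n$ can in any case be continued, in the sense of Definition \ref{def:sol} and with $W_c[u_n(t)]\le W_c[u_{0,n}]$, until it has left $U_\omega$. Part (b) holds for every such continuation.
\end{remark}

Instability proofs of Lyapunov type go back to Shatah and Strauss \cite{SS} and to Grillakis, Shatah and Strauss \cite{GSS}. One selects a translation $z(u)$ by the implicit function theorem and pairs $\tau_{z(u)}u$ with an antiderivative of a negative direction of the linearized operator $L$. For KdV-type equations the natural antiderivative is not in $L^2$. Bona, Souganidis and Strauss \cite{BSS} deal with this by a tail estimate. The proof in \cite{RR}, inspired by \cite{FHR}, truncates the antiderivative. It then needs the modulation equations, coercivity of $L$, commutator estimates, and pointwise decay estimates for the derivatives of $Q$ and of the first eigenfunction of $L$.

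Several simplifications of this scheme are known, and they are the closest work to ours. Lin \cite{Lin02}, \cite[Appendix]{Lin08} observed that the negative direction can be approximated by one that has a decaying antiderivative. Varholm, Wahl\'en and Walsh \cite{VWW} developed an abstract theory on the same density principle. They applied it to \eqref{fKdV} with $d=1$, obtaining in particular conditional instability for $m=2$ and $\frac13<\alpha<\frac12$. For Schr\"odinger equations, Gon\c calves Ribeiro \cite{GR} used the variational characterization of the ground state in place of spectral information; see \cite{FH} for a recent argument of this kind. Ohta \cite{Ohta} removed the auxiliary flow of \cite{GSS}, keeping modulation and coercivity.

We borrow Lin's approximation and the variational point of view. What we add, and have not found in the literature, is the functional
\begin{equation}\label{J}
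\mathcal J(v)=\sup_{z\in\R^d}\int v(x+z)\,\psi(x)\,dx,\qquad\psi=Q+\eta\phi .
\end{equation}
Here $c=1$, $\eta$ is a small constant, and $\phi$ is a test function such that $\partial_1\phi$ is a negative direction of $L$. Since $L\partial_1Q=0$, the function $w=\partial_1\psi$ is a negative direction too. A supremum can be differentiated with its maximizer frozen (the envelope argument, see \cite{Danskin}). Consequently the time derivative of $\mathcal J$ is exactly minus the derivative of the action in the \emph{fixed} direction $w$, with no remainder. The maximizer need not be unique, or even continuous in time. The sign of the derivative then follows from the concavity of a function of one real variable.

\begin{remark}
Apart from the Appendix and the existence of smooth solutions, the integrality of $m$ is used only through the inequality $m\ge2$ in Lemma \ref{lem:y}. If $u^m$ is replaced by $|u|^{m-1}u$, and $v^{m+1}$ by $|v|^{m+1}$ in $P$, the same proofs give Theorem \ref{thm:stab} for real $m>1$ and Theorem \ref{thm:inst}(a) for real $m\ge2$, in the respective ranges.
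\end{remark}

Section \ref{S:GS} recalls what is needed about $Q$, and Section \ref{S:stab} proves Theorem \ref{thm:stab}. The profile $\psi$ is constructed in Section \ref{S:prelim}, and Theorem \ref{thm:inst} is proved in Section \ref{S:inst}. The Appendix serves only to justify Remark \ref{rem:cont}.

\medskip
{\bf Notation.} We write $\|\cdot\|_q$ for the $L^q$ norm and set $\|v\|_X^2=2K[v]+2M[v]$. The pairing $(\cdot,\cdot)$ is the $L^2$ product, extended by duality. The map $u\mapsto c^{\frac1{m-1}}u(c^{\frac1\alpha}x,c^{1+\frac1\alpha}t)$ preserves \eqref{fKdV} and reduces both theorems to the case $c=1$. From now on $c=1$, and
$$
W=W_1=\tfrac12\|\cdot\|_X^2-P,\qquad L=W''[Q]=D^\alpha+1-Q^{m-1}.
$$
Since $X\subset L^{m+1}$, the functionals $P$ and $W$ are smooth on $X$. Equation \eqref{GS} says that $W'[Q]=0$.

\section{Preliminaries on the ground state}\label{S:GS}

Set
$$
p=\frac{m+1}2>1,\qquad\theta=\frac{d(m-1)}{2\alpha}.
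$$
The condition $m<m_*$ means $\theta<p$. The subcritical case is $\theta<1$, and the supercritical case is $\theta>1$. The following result identifies $Q$, and it is also the starting point of \cite{RR}. See \cite{FL} for $d=1$, and \cite[Proposition 3.1, Theorem 4 and its corollary]{FLS} in general.

\begin{proposition}[Frank, Lenzmann, Silvestre]\label{prop:FLS}
Equation \eqref{GS} has a positive radial solution $Q\in H^{1+\alpha}\cap C^\infty$, with $Q(x)\lesssim(1+|x|)^{-d-\alpha}$, such that
\begin{equation}\label{GN}
\frac{\|v\|_{m+1}^{m+1}}{\|Q\|_{m+1}^{m+1}}\le\Big(\frac{K[v]}{K[Q]}\Big)^{\theta}\Big(\frac{M[v]}{M[Q]}\Big)^{p-\theta}\qquad\text{for all }v\in X .
\end{equation}
Equality holds only for $v=\beta Q(\gamma(\cdot+z))$ with $\beta\in\R$, $\gamma>0$ and $z\in\R^d$.
\end{proposition}

The description of the cases of equality is used only for stability.

\begin{lemma}\label{lem:var}
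We have $K[Q]=\theta P[Q]$ and $M[Q]=(p-\theta)P[Q]$. Moreover, for $v\in X$,
\begin{equation}\label{Sob}
\frac{\|v\|_{m+1}}{\|Q\|_{m+1}}\le\frac{\|v\|_X}{\|Q\|_X},
\end{equation}
and
\begin{equation}\label{min}
P[v]=P[Q]\quad\Longrightarrow\quad W[v]\ge W[Q].
\end{equation}
\end{lemma}

\begin{proof}
The ratio $P[v]/P[Q]$ is at most the right-hand side of \eqref{GN}, with equality at $v=Q$. The two sides therefore have the same derivative at $Q$:
$$
\frac{P'[Q]}{P[Q]}=\frac{\theta}{K[Q]}D^\alpha Q+\frac{p-\theta}{M[Q]}Q .
$$
By \eqref{GS}, $P'[Q]=D^\alpha Q+Q$. The functions $D^\alpha Q$ and $Q$ are linearly independent, as their Fourier transforms show, so the two identities follow.

By these identities and the weighted arithmetic-geometric mean inequality, the $p$-th root of the right-hand side of \eqref{GN} is at most
$$
\frac\theta p\,\frac{K[v]}{K[Q]}+\frac{p-\theta}p\,\frac{M[v]}{M[Q]}=\frac{\|v\|_X^2}{\|Q\|_X^2}.
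$$
This proves \eqref{Sob}. If $P[v]=P[Q]$, then $\|v\|_{m+1}\ge\|Q\|_{m+1}$. Hence $\|v\|_X\ge\|Q\|_X$, which gives \eqref{min}.
\end{proof}

The two regimes are separated by the function
$$
G(r)=r^\theta-1-\theta(r-1),\qquad r\ge0 .
$$
It satisfies $G(1)=G'(1)=0$ and $G''(r)=\theta(\theta-1)r^{\theta-2}$. Thus $G(r)$ has the sign of $\theta-1$ for all $r\ne1$.

\section{Orbital stability}\label{S:stab}

In this section $\theta<1$.

\begin{lemma}\label{lem:comp}
Suppose that $M[v_n]\to M[Q]$, $E[v_n]\to E[Q]$ and $\sup_n\|v_n-Q\|_X<\|Q\|_2$. Then a subsequence of $\{v_n\}$ converges in $X$ to a translate of $Q$.
\end{lemma}

\begin{proof}
Along a subsequence, $K[v_n]\to rK[Q]$ for some $r\ge0$, and $v_n\to v$ weakly in $X$ and, by Rellich's theorem, almost everywhere. The limit satisfies $\|v-Q\|_2<\|Q\|_2$, so $v\ne0$.

By Lemma \ref{lem:var},
$$
P[v_n]=K[v_n]-E[v_n]\to\big(1+\theta(r-1)\big)P[Q].
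$$
Passing to the limit in \eqref{GN} gives $G(r)\ge0$, and hence $r=1$. Thus $\|v_n\|_X\to\|Q\|_X$ and $P[v_n]\to P[Q]$.

Let $a=\|v\|_X^2/\|Q\|_X^2\in(0,1]$. By weak convergence, $\|v_n-v\|_X^2/\|Q\|_X^2\to1-a$. The Brezis--Lieb lemma \cite{BL} states that a bounded sequence in $L^q$ converging almost everywhere to $v$ satisfies $\|v_n\|_q^q=\|v\|_q^q+\|v_n-v\|_q^q+o(1)$. Taking $q=m+1$ and applying \eqref{Sob} to both terms, we get
$$
1=\lim_{n\to\infty}\frac{P[v_n]}{P[Q]}\le a^p+(1-a)^p .
$$
Since $p>1$ and $a>0$, this forces $a=1$. Hence $v_n\to v$ in $X$.

Each of $K$, $M$, $P$ now takes the same value at $v$ as at $Q$. So $v$ gives equality in \eqref{GN}, and $v=\beta Q(\gamma(\cdot+z))$. The values of $K$ and $M$ give $\gamma=1$ and $\beta=\pm1$. As $Q$ is positive, $\beta=-1$ would contradict $\|v-Q\|_2<\|Q\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We may assume $\omega<\|Q\|_2$. Suppose that no $\delta$ works. By continuity in time, there are $u_n$ as in the theorem and times $t_n$ such that $u_n(0)\to Q$ in $X$ and
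$$
\inf_z\|u_n(t_n)-\tau_zQ\|_X=\frac\omega2 .
$$
Let $v_n$ be a translate of $u_n(t_n)$ with $\|v_n-Q\|_X\le\omega$. By conservation of $M$ and $E$, Lemma \ref{lem:comp} applies to $\{v_n\}$. Its conclusion contradicts the last display.
\end{proof}

\section{Instability: Preliminaries}\label{S:prelim}

From now on $\theta>1$. This section makes no use of the time evolution.

\subsection{The profile $\psi$}

Let $q_\lambda(x)=\lambda Q(\lambda^{2/d}x)$ for $\lambda>0$, so that $u_{0,n}=q_{\lambda_n}$. A change of variables gives $K[q_\lambda]=\lambda^{2\alpha/d}K[Q]$ and, with Lemma \ref{lem:var},
\begin{equation}\label{scal}
M[q_\lambda]=M[Q],\qquad P[q_\lambda]=\lambda^{m-1}P[Q],\qquad W[q_\lambda]=W[Q]-P[Q]\,G(\lambda^{2\alpha/d}).
\end{equation}

\begin{lemma}\label{lem:y}
The curve $\lambda\mapsto q_\lambda$ is $C^1$ in $X$. Its derivative at $\lambda=1$ is a radial function $y$ with
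$$
(Q,y)=0,\qquad(Q^m,y)>0,\qquad(Ly,y)<0 .
$$
\end{lemma}

\begin{proof}
Let $g=Q^m/m$. Since $m\ge2$, the function $|x|Q^{m-1}$ is bounded, so $x\cdot\nabla g=Q^{m-1}x\cdot\nabla Q\in L^2$. Hence $\mu\mapsto g(\mu\,\cdot)$ is $C^1$ in $L^2$ for $\mu>0$. By \eqref{GS},
$$
Q(\mu\,\cdot)=(1+\mu^{-\alpha}D^\alpha)^{-1}g(\mu\,\cdot),
$$
and $1+\mu^{-\alpha}D^\alpha$ is a smooth family of isomorphisms from $H^\alpha$ to $L^2$. Thus $q_\lambda$ is $C^1$ in $H^\alpha\subset X$.

Differentiating the first two identities in \eqref{scal} gives $(Q,y)=0$ and $(Q^m,y)>0$. Since $W'[Q]=0$, Taylor's formula gives
$$
W[q_\lambda]-W[Q]=\tfrac12(\lambda-1)^2(Ly,y)+o\big((\lambda-1)^2\big).
$$
Comparison with \eqref{scal} yields $(Ly,y)=-(2\alpha/d)^2\,\theta(\theta-1)P[Q]<0$.
\end{proof}

\begin{lemma}\label{lem:psi}
There are $\psi\in H^{1+\frac\alpha2}$ and $b>0$ such that $w=\partial_1\psi$ satisfies
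\begin{equation}\label{w}
(Q^m,w)>0,\qquad(Lw,w)<0,
\end{equation}
and
\begin{equation}\label{peak}
(Q,\psi)-(\tau_zQ,\psi)\ge b\min\{|z|^2,1\}\qquad\text{for all }z\in\R^d .
\end{equation}
\end{lemma}

\begin{proof}
The space $\partial_1C_c^\infty$ is dense in $X$, because a function $f$ in its orthogonal complement satisfies $\xi_1(1+|\xi|^\alpha)\widehat f=0$. Choose $\phi_k\in C_c^\infty$ with $\partial_1\phi_k\to y$ in $X$. Since $y$ is even in $x_1$, we may replace $\phi_k$ by its odd part in $x_1$. Then $(\partial_jQ,\phi_k)=0$ for $j\ge2$, while
$$
(\partial_1Q,\phi_k)=-(Q,\partial_1\phi_k)\to-(Q,y)=0 .
$$
Fix $\zeta\in C_c^\infty$, odd in $x_1$, with $(\partial_1Q,\zeta)=1$. For large $k$, Lemma \ref{lem:y} shows that $\phi=\phi_k-(\partial_1Q,\phi_k)\zeta$ satisfies
$$
(\nabla Q,\phi)=0,\qquad(Q^m,\partial_1\phi)>0,\qquad(L\partial_1\phi,\partial_1\phi)<0 .
$$

Put $\psi=Q+\eta\phi$ with $\eta>0$. We have $(Q^m,\partial_1Q)=0$, and differentiating \eqref{GS} gives $L\partial_1Q=0$. So \eqref{w} holds for every $\eta>0$.

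It remains to obtain \eqref{peak}. The function $z\mapsto(\tau_zQ,\phi)$ is bounded, has bounded second derivatives, and has zero gradient at $z=0$. Therefore
$$
|(Q,\phi)-(\tau_zQ,\phi)|\lesssim\min\{|z|^2,1\}.
$$
On the other hand,
$$
(Q,Q)-(\tau_zQ,Q)=\tfrac12\|\tau_zQ-Q\|_2^2\gtrsim\min\{|z|^2,1\}.
$$
Indeed, the middle expression is continuous and is positive for $z\ne0$. It tends to $\|Q\|_2^2$ at infinity and equals $\frac12|z|^2\|\partial_1Q\|_2^2+o(|z|^2)$ near $0$. Any small $\eta$ now gives \eqref{peak}.
\end{proof}

We fix $\psi$ and $w$ from now on.

\subsection{The functional $\mathcal J$ and the action along $w$}

Recall from \eqref{J} that $\mathcal J(v)=\sup_z(\tau_zv,\psi)$. Clearly $|\mathcal J(v)|\le\|\psi\|_2\|v\|_2$.

\begin{lemma}\label{lem:max}
For each $\rho>0$ there is $\omega>0$ such that, for $v\in U_\omega$, the supremum defining $\mathcal J(v)$ is attained, and every maximizer $z$ satisfies
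$$
\|\tau_zv-Q\|_X\le\rho,\qquad(\tau_zv,w)=0 .
$$
\end{lemma}

\begin{proof}
After a translation, $\|v-Q\|_X\le2\omega$. Then $(\tau_zv,\psi)$ and $(\tau_zQ,\psi)$ differ by at most $2\omega\|\psi\|_2$ for all $z$. By \eqref{peak}, the inequality $(\tau_zv,\psi)\ge(v,\psi)$ forces
$$
b\min\{|z|^2,1\}\le4\omega\|\psi\|_2 .
$$
For small $\omega$ this confines $z$ to a ball of radius $O(\sqrt\omega)$. The supremum is therefore attained, and every maximizer lies in this ball. Hence $\|\tau_zv-Q\|_X\le2\omega+\|\tau_zQ-Q\|_X\le\rho$ if $\omega$ is small. Finally, $\partial_{z_1}(\tau_zv,\psi)=-(\tau_zv,w)$ vanishes at a maximizer.
\end{proof}

\begin{lemma}\label{lem:conc}
There are $\rho,\kappa>0$ with the following property. If $\|v-Q\|_X\le\rho$ and $W[v]\le W[Q]-\delta$ for some $\delta>0$, then $P[v]\ne P[Q]$ and
\begin{equation}\label{key}
\sgn\big(P[Q]-P[v]\big)\,(W'[v],w)\ge2\sqrt{\kappa\delta}.
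\end{equation}
\end{lemma}

\begin{proof}
By \eqref{w}, we can choose $\kappa>0$, then a small $\sigma>0$, and then a small $\rho>0$, such that every $v$ with $\|v-Q\|_X\le\rho$ satisfies
$$
\frac{d^2}{ds^2}W[v+sw]\le-2\kappa\quad\text{for }|s|\le\sigma,\qquad P[v-\sigma w]<P[Q]<P[v+\sigma w].
$$
Suppose also that $W[v]\le W[Q]-\delta$. Then $P[v]\ne P[Q]$ by \eqref{min}. The intermediate value theorem gives $s\in(-\sigma,\sigma)$, of the same sign as $P[Q]-P[v]$, with $P[v+sw]=P[Q]$. By \eqref{min} and Taylor's formula,
$$
W[Q]\le W[v+sw]\le W[v]+s\,(W'[v],w)-\kappa s^2 .
$$
Hence $s\,(W'[v],w)\ge\delta+\kappa s^2\ge2|s|\sqrt{\kappa\delta}$, which is \eqref{key}.
\end{proof}

\section{$H^{\frac\alpha2}$-instability}\label{S:inst}

\begin{proof}[Proof of Theorem \ref{thm:inst}]
Take $\rho$ and $\kappa$ from Lemma \ref{lem:conc}, and then $\omega$ from Lemma \ref{lem:max}.

(a) Let $j_z(t)=(\tau_zu(t),\psi)$ and $j(t)=\mathcal J(u(t))=\sup_zj_z(t)$. By \eqref{weak} with $\varphi=\tau_{-z}\psi$, each $j_z$ is $C^1$ and
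$$
j_z'(t)=-(E'[\tau_zu(t)],w).
$$
These derivatives are bounded uniformly in $z$ and $t$, since $U_\omega$ is bounded in $X$. So $j$ is Lipschitz.

Let $t$ be a point at which $j$ is differentiable. Let $z$ be a maximizer for $\mathcal J(u(t))$, and put $v=\tau_zu(t)$. The function $j-j_z$ is nonnegative and vanishes at $t$, so $j'(t)=j_z'(t)$. By Lemma \ref{lem:max}, $\|v-Q\|_X\le\rho$ and $(v,w)=0$. Since $W'[v]=E'[v]+v$, we obtain
$$
j'(t)=-(W'[v],w).
$$

By \eqref{min}, the continuous function $P[u(t)]-P[Q]$ has no zero in $(0,T)$. It therefore has a constant sign $\varepsilon\in\{-1,1\}$. Lemma \ref{lem:conc} now gives
$$
\varepsilon\,j'(t)\ge2\sqrt{\kappa\delta}\qquad\text{for almost every }t\in(0,T).
$$
Since $|j|\le\|\psi\|_2(\|Q\|_2+\omega)$, integration yields
$$
T\le C_0\,\delta^{-1/2},\qquad C_0=\kappa^{-1/2}\|\psi\|_2(\|Q\|_2+\omega).
$$

(b) Since $H^s\cap L^\infty$ is an algebra, the identity $Q=\frac1m(1+D^\alpha)^{-1}Q^m$ shows by iteration that $Q\in H^s$ for every $s$. So $u_{0,n}$ generates a smooth solution $u_n$. By \eqref{scal} and $G''>0$,
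$$
W[u_n(t)]\le W[u_{0,n}]=W[Q]-\delta_n,\qquad\delta_n=P[Q]\,G(\lambda_n^{2\alpha/d})\gtrsim n^{-2}.
$$
Let $T=2C_0\delta_n^{-1/2}\lesssim n$, and suppose that $u_n$ does not leave $U_\omega$ at any time in $(0,T)$. Then $u_n$ is defined on all of $(0,T)$, after continuation as in Remark \ref{rem:cont} if necessary. This contradicts (a).
\end{proof}

\appendix
\section{Continuation of solutions}

Here we justify Remark \ref{rem:cont} by a standard Galerkin argument.

\begin{proposition}\label{prop:cont}
Let $1<m<m_*$ and $R>0$.
\begin{itemize}
\item[(i)] A solution on a finite interval $[0,T)$ that is bounded in $X$ extends to $[0,T]$, and $W[u(T)]\le\liminf_{t\to T}W[u(t)]$.
\item[(ii)] There is $t_R>0$ such that every $v$ with $\|v\|_X\le R$ is the initial value of a solution on $[0,t_R]$ satisfying $W[u(t)]\le W[v]$.
\end{itemize}
\end{proposition}

The tube $U_\omega$ is bounded in $X$. Thus (i), followed by repeated use of (ii) with a fixed time step, prolongs a solution for as long as it stays in $U_\omega$, and the action never exceeds its initial value. This is the assertion of Remark \ref{rem:cont}.

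\begin{proof}
The map $E':X\to H^{-\frac\alpha2}$ is bounded on bounded sets. Hence a solution with $\|u(t)\|_X\le2R$ is Lipschitz in time with values in $H^{-1-\frac\alpha2}$. Since $m<m_*$, there is $s<\frac\alpha2$ with $H^s\subset L^2\cap L^{m+1}$. Interpolation gives $\gamma>0$ such that
\begin{equation}\label{Holder}
\|u(t)-u(t')\|_{L^2\cap L^{m+1}}\le C_R|t-t'|^\gamma .
\end{equation}
Together with the weak lower semicontinuity of $\|\cdot\|_X$, this proves (i).

For (ii), let $\Pi_N$ be the Fourier projection onto $\{|\xi|\le N\}$. Consider the ordinary differential equation
$$
\partial_tu^N=\Pi_N\partial_1E'[u^N],\qquad u^N(0)=\Pi_Nv,
$$
in the space $\Pi_NL^2$. Its right-hand side is a continuous polynomial map, and its flow conserves $M$ and $E$. So $u^N$ is global. It satisfies \eqref{Holder} as long as $\|u^N\|_X\le2R$, and during that time
$$
\tfrac12\|u^N(t)\|_X^2=\tfrac12\|\Pi_Nv\|_X^2+P[u^N(t)]-P[\Pi_Nv]\le\tfrac12R^2+C_R'\,t^\gamma .
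$$
By continuity, $\|u^N\|_X\le2R$ on an interval $[0,t_R]$ that depends only on $R$.

By \eqref{Holder} and a diagonal argument, a subsequence satisfies $u^N(t)\rightharpoonup u(t)$ in $X$ for every $t\in[0,t_R]$. The limit obeys \eqref{Holder}, and $u(0)=v$. Fix $t$ and let $r_N=u^N(t)-u(t)$. By Rellich's theorem, $r_N\to0$ in $L^{m+1}_{\rm loc}$. Hence $r_N^k\rightharpoonup0$ in $L^{(m+1)/k}$ for $1\le k\le m$.

The binomial formula now has two consequences. First, $E'[u^N(t)]\rightharpoonup E'[u(t)]$ in $H^{-\frac\alpha2}$. We can therefore pass to the limit in the time-integrated equation, and $u$ is a solution. Second,
$$
W[\Pi_Nv]=W[u^N(t)]=W[u(t)]+W[r_N]+o(1).
$$
By \eqref{Holder}, $\|r_N\|_{m+1}\le2C_Rt_R^\gamma+o(1)$. After decreasing $t_R$, \eqref{Sob} gives for large $N$
$$
W[r_N]\ge\big(\tfrac12-C\|r_N\|_{m+1}^{m-1}\big)\|r_N\|_X^2\ge0 .
$$
Letting $N\to\infty$, we conclude that $W[u(t)]\le W[v]$.
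\end{proof}

\end{document}
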